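\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rep}{\operatorname{Re}}
\numberwithin{equation}{section}

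\begin{document}

\title{Global existence and decay for uniformly dissipative hyperbolic-hyperbolic systems: the exact range of dimensions and Sobolev indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sroczinski proved that homogeneous states of quasi-linear, uniformly dissipative hyperbolic-hyperbolic systems are stable under perturbations that are small in $H^{s+1}\times H^s$ and in $L^1$, provided $d\ge3$ and $s>d/2+1$. We prove stability for $d\ge2$ and $s>d/2$, with no assumption in $L^1$. Integrable data give the optimal decay rates, however large their $L^1$-norm. Both remaining restrictions are necessary. For $s=d/2$ small solutions can break down in every dimension. For $d=1$ we construct a semilinear system with symmetric convection matrix whose solutions blow up from smooth, compactly supported data that are arbitrarily small in any prescribed norm. Stability does hold for $d=1$ under a null condition. This condition is satisfied by all systems in conservation form, hence by the models of dissipative relativistic fluid dynamics, and whenever the first-order part is strictly hyperbolic.
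\end{abstract}

\section{Introduction and main results}

We consider solutions $u:[0,\infty)\times\R^d\to\R^n$, close to a constant state $\bar u$, of
\begin{align}
\sum_{j=0}^d A^j(u)\partial_ju&=\sum_{j,k=0}^d\partial_k\big(B^{jk}(u)\partial_ju\big),\qquad \partial_0=\partial_t,\label{sys}\\
u(0)&=u_0,\qquad u_t(0)=u_1.\label{data}
\end{align}
The coefficients are smooth, each side of \eqref{sys} has a symbolic symmetrizer, and the linearization at $\bar u$ is uniformly dissipative. These hypotheses, (H$_A$), (H$_B$) and (D), are recalled in Section 3. By Theorem 1.1 of Sroczinski \cite{S}, they imply global existence and decay like $t^{-d/4}$ if $d\ge3$, $s>d/2+1$, and the perturbation is small both in $H^{s+1}\times H^s$ and in $L^1$. We determine all $d\ge1$ and $s\ge0$ for which they imply global existence of small solutions.

With $\partial u=(u_t,\nabla u)$, put
\begin{gather*}
E(t)=\|u(t)-\bar u\|_{H^{s+1}}+\|u_t(t)\|_{H^s},\qquad F(t)=\|\partial u(t)\|_{H^s},\\
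E_0=E(0),\qquad E_1=E_0+\|u_0-\bar u\|_{L^1}+\|u_1\|_{L^1}.
\end{gather*}
For $d=1$ we need a condition on the quadratic terms. Let $W=(A^0)^{-1}A^1$, let $W(\bar u)=\sum_i\lambda_iP_i$ be the spectral decomposition, with distinct $\lambda_i$, and set $q(v,w)=(DW(\bar u)v)w$. We use a weak and a strong null condition:
\begin{itemize}
\item[(N$_0$)] $P_iq(v,w)=P_iq(w,v)$ for all $i$ and all $v,w\in\operatorname{ran}P_i$;
\item[(N)] $q(v,w)=q(w,v)$ for all $i$ and all $v,w\in\operatorname{ran}P_i$.
\end{itemize}
Both hold if the eigenvalues of $W(\bar u)$ are simple. Both also hold if $A^0$ and $A^1$ are Jacobians, because $q(v,w)=(A^0)^{-1}(DA^1v-\lambda_iDA^0v)w$ for $w\in\operatorname{ran}P_i$.

\begin{theo}\label{main}
Let $d\ge1$ and $s>d/2$, and assume (H$_A$), (H$_B$), (D). If $d=1$, assume also (N$_0$). There are $\delta,C>0$ such that the following holds whenever $E_0<\delta$.
\begin{enumerate}
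\item[(i)] Problem \eqref{sys}, \eqref{data} has a unique solution with $u-\bar u\in C([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$, and
\begin{equation}\label{energy}
\sup_{t\ge0}E(t)^2+\int_0^\infty F(t)^2\,dt\le CE_0^2 .
\end{equation}
As $t\to\infty$, $F(t)\to0$, and so $u(t)\to\bar u$ in $W^{1,\infty}$. If $d\ge2$, also $E(t)\to0$.
\item[(ii)] Suppose $E_1<\infty$. If $d=1$, suppose moreover that (N) holds and $E_1<\delta$. Then
\begin{equation}\label{decay}
E(t)+(1+t)^{\frac12}F(t)\le C(1+t)^{-\frac d4}\cdot
\begin{cases}E_1,&d\ne2,\\ E_1+E_1^2,&d=2.\end{cases}
\end{equation}
\end{enumerate}
\end{theo}

Applied with $s$ and with $s-1$, this contains the theorem of \cite{S}. The rates in \eqref{decay} are attained by solutions of $u_{tt}+u_t=\Delta u$ with non-zero mass. The next two theorems show that an extra condition is needed for $d=1$ and that $s>d/2$ cannot be relaxed.

\begin{theo}\label{blow}
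There are $n$, a linear map $A$ from $\R^n$ to the real symmetric $n\times n$ matrices, and a constant matrix $B$ such that
\begin{equation}\label{semi}
u_t+A(u)u_x=-u_{tt}+Bu_{xx},\qquad x\in\R,
\end{equation}
satisfies (H$_A$), (H$_B$), (D) at $\bar u=0$ and has the following property. For every norm on $C_c^\infty(\R,\R^{2n})$ and every $\delta>0$ there are data $(u_0,u_1)\in C_c^\infty$ of norm less than $\delta$ whose solution becomes unbounded in finite time.
\end{theo}

\begin{theo}\label{rough}
For every $d\ge1$ there is a system \eqref{sys} in conservation form that satisfies (H$_A$), (H$_B$), (D) at $\bar u=0$ and has the following property. There are data in $C_c^\infty$, arbitrarily small in $(H^{d/2+1}\cap L^1)\times(H^{d/2}\cap L^1)$, for which no solution exists in $C([0,2],H^1)\cap C^1([0,2],L^2)$.
\end{theo}

Thus (H$_A$), (H$_B$) and (D) guarantee global existence of small solutions if and only if $d\ge2$ and $s>d/2$. We do not claim that (N$_0$) is necessary for each individual system on the line, and the number $n$ in Theorem \ref{blow} is not explicit.

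Condition (D) goes back to Freist\"uhler and Sroczinski \cite{FS}. It was verified for models of viscous relativistic fluids in \cite[Section 5]{S} and \cite{FS2}, which gave stability of rest states in $\R^3$ for $s>5/2$. These models are conservation laws, and the hypotheses persist when space variables are dropped. So Theorem \ref{main} lowers the threshold to $s>3/2$ and also covers flows that depend on only one or two space variables. Sroczinski and Zumbrun \cite{SZ} developed the para-differential method of \cite{S} further, to treat shock profiles for $d\ge2$. For symmetric hyperbolic-parabolic systems and first-order balance laws, results without $L^1$-assumptions are known under entropy or other structural hypotheses \cite{Ka,Y,CD}; no such structure is assumed here. De Rijk and Schneider \cite{dRS} exploited differences of velocities to control marginal couplings in semilinear parabolic systems on the line.

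Our estimate for high frequencies uses a para-differential symmetrizer, as in \cite{S}. We keep its principal part, which cancels the first-order terms exactly, separate from a corrector with constant coefficients. Then no G\aa rding inequality is needed, and this saves one derivative. For $d\ge2$ the low frequencies are controlled by space-time estimates of the kind used for the Navier-Stokes equations \cite{Kato}. For $d=1$ these estimates fail, and we use instead an interaction functional in the tradition of Glimm \cite{G} and Bony \cite{B}, built from energy densities as in \cite{PV}.

Section 2 collects the tools from para-differential calculus. Section 3 contains the hypotheses and the linear estimates, and Section 4 the proof of Theorem \ref{main}. Theorems \ref{blow} and \ref{rough} are proved in Section 5, independently of Section 4. From now on $\bar u=0$.

\section{Tools from para-differential calculus}

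We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma$, $\|\cdot\|=\|\cdot\|_0$, and $m(D)$ for the Fourier multiplier with symbol $m$. For $k=0,1$, let $\Gamma^m_k$ be the space of matrix symbols $a(x,\xi)$, smooth in $\xi$, for which
$\sup_\xi\langle\xi\rangle^{|\alpha|-m}\|\partial_\xi^\alpha a(\cdot,\xi)\|_{W^{k,\infty}}$
is finite for every $\alpha$. By $|a|_{m,k}$ we denote the sum of sufficiently many of these semi-norms. The para-differential operator $\Op[a]$ is normalized as in \cite{M}, so that $\Op[b]=b(D)$ and $\Op[ab]=\Op[a]b(D)$ if $b$ does not depend on $x$. The following facts are standard; see \cite[Chapters 5, 6]{M} and \cite[Section 2.8]{BCD}.

\begin{prop}\label{para}
Let $r,m,m'\in\R$.
\begin{enumerate}
\item[(i)] $\|\Op[a]f\|_r\le C|a|_{m,0}\|f\|_{r+m}$.
\item[(ii)] $\|(\Op[a]^*-\Op[a^*])f\|_r\le C|a|_{m,1}\|f\|_{r+m-1}$.
\item[(iii)] $\|(\Op[a]\Op[b]-\Op[ab])f\|_r\le C|a|_{m,1}|b|_{m',1}\|f\|_{r+m+m'-1}$.
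\item[(iv)] If $a=a(x)$, $\alpha>d/2$, $\alpha+\beta>0$, $r\le\alpha$ and $r<\alpha+\beta-d/2$, then $\|af-\Op[a]f\|_r\le C\|a\|_\alpha\|f\|_\beta$.
\end{enumerate}
\end{prop}

We also use the Moser estimates for products and compositions, and the inequality $\|fg\|_{s-1}\le C\|f\|_s\|g\|_{s-1}$ for $s>d/2$.

\section{Dissipativity}

The coefficients are defined on a neighbourhood $\mU$ of $0$, where $B^{00}$ is invertible. Put $\sfa^j=(-B^{00})^{-1}A^j$, $\sfb^{jk}=(-B^{00})^{-1}B^{jk}$ and $\sfc^j=\sfb^{0j}+\sfb^{j0}$. Then \eqref{sys} reads
\begin{equation}\label{norm}
\begin{aligned}
u_{tt}&=\sum_{j,k\ge1}\sfb^{jk}(u)\partial_j\partial_ku+\sum_{j\ge1}\sfc^j(u)\partial_ju_t-\sum_{j\ge0}\sfa^j(0)\partial_ju+g,\\
g&=\sum_{j\ge0}(\sfa^j(0)-\sfa^j(u))\partial_ju+Q(u)(\partial u,\partial u),
\end{aligned}
\end{equation}
where $Q(u)$ is bilinear. With sums over $j,k\ge1$, let $\sfa(u,\xi)=\sum\sfa^j\xi_j$, $\sfb(u,\xi)=\sum\sfb^{jk}\xi_j\xi_k$, $\sfc(u,\xi)=\sum\sfc^j\xi_j$, and
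\[
\mB(u,\xi)=\begin{pmatrix}0&|\xi|I\\-\sfb/|\xi|&i\sfc\end{pmatrix},\quad
\mA(\xi)=\begin{pmatrix}0&0\\-i\sfa/|\xi|&-\sfa^0\end{pmatrix},\quad
\mM(\xi)=\begin{pmatrix}0&I\\-\sfb-i\sfa&i\sfc-\sfa^0\end{pmatrix},
\]
the last two evaluated at $u=0$. A \emph{symbolic symmetrizer} of a family $X(u,\xi)$ is a smooth, hermitian, uniformly positive definite family $S(u,\xi)$ such that $SX$ is hermitian. It is required to be homogeneous of degree $0$ in $\xi\neq0$ and bounded with all derivatives on $\mU\times\mathbb S^{d-1}$. The hypotheses of \cite{S} are as follows.
\begin{itemize}
\item[(H$_A$)] There is a smooth, symmetric, positive definite $\Sigma(u)$ such that $\Sigma\sfa^0$ is symmetric and positive definite, and $(\sfa^0)^{-1}\sfa$ has a symbolic symmetrizer $H$.
\item[(H$_B$)] $i\mB$ has a symbolic symmetrizer $\mH$.
\end{itemize}
Condition (D) has three parts. They refer to $u=0$, and the first two hold uniformly in $\xi=\omega\in\mathbb S^{d-1}$.
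\begin{itemize}
\item[(D1)] With $W_0=(\sfa^0)^{-1}\sfa$ and $W_1=H(\sfa^0)^{-1}(-\sfb+W_0^2+\sfc W_0)$, the form $W_1+W_1^*$ is negative definite on every eigenspace of $W_0$.
\item[(D2)] The form $\mH\mA+\mA^*\mH$ is negative definite on every eigenspace of $\mB$.
\item[(D3)] For $\xi\ne0$, all eigenvalues of $\mM(\xi)$ have negative real part.
\end{itemize}

The next two lemmas are variants of results in \cite{FS} and \cite[Section 3]{S}. We include the short proofs.

\begin{lemma}\label{comp}
Let $X(\omega)$ and $Z(\omega)=Z(\omega)^*$ be continuous on $\mathbb S^{d-1}$. Suppose $X$ is diagonalizable with imaginary eigenvalues and $Z$ is negative definite on each eigenspace of $X$. Then there is a bounded, measurable, hermitian $K(\omega)$ with $Z+KX+X^*K\le-cI$ for some $c>0$.
\end{lemma}

\begin{proof}
At a given $\omega$, write $X=\sum i\beta_j\Pi_j$ and set $K=\sum_{j\ne l}\Pi_j^*Z\Pi_l/(i\beta_j-i\beta_l)$. Then $K=K^*$ and $Z+KX+X^*K=\sum\Pi_j^*Z\Pi_j<0$. The same $K$ works near $\omega$, and the sphere is compact.
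\end{proof}

\begin{lemma}\label{low}
For every $R>0$ there are $c,C>0$ such that, for $|\xi|\le2R$, $t\ge0$ and $l=0,1,2$,
\[
|\mM(\xi)^le^{t\mM(\xi)}|\le Ck_l(t,\xi),\qquad k_l(t,\xi):=|\xi|^le^{-c|\xi|^2t}+e^{-ct}.
\]
\end{lemma}

\begin{proof}
Away from $\xi=0$ this follows from (D3) and compactness. The matrix $\mM(0)$ has the kernel $\C^n\times\{0\}$, and its other $n$ eigenvalues are those of $-\sfa^0$, which are negative. For small $\xi=r\omega$, the space $\C^{2n}$ therefore splits smoothly into two invariant subspaces. On one, $e^{t\mM}$ decays exponentially. The other is a graph $\{(v,\Lambda v)\}$ with $\Lambda=O(r)$, and $\mM$ acts on it as $\Lambda$. From $\Lambda^2=-\sfb-i\sfa+(i\sfc-\sfa^0)\Lambda$ we get
\[
\Lambda=-irW_0+r^2H^{-1}W_1+O(r^3).
\]
Apply Lemma \ref{comp} to $X=-iW_0$ and $Z=W_1+W_1^*$. The hermitian part of $(H+rK)\Lambda$ is then at most $-cr^2I$ for small $r$. Hence $|e^{t\Lambda}|\le Ce^{-cr^2t}$, and the claim follows.
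\end{proof}

We turn to high frequencies. Fix a smooth $\theta(\xi)$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Given $R\ge1$, let $\chi(\xi)$ be smooth, with $\chi=0$ for $|\xi|\le R$ and $\chi=1$ for $|\xi|\ge2R$. For a function $u$, write
\[
p=\theta\,\mB(u(t,x),\xi)=p_0+p_1,\qquad h=\theta\,\mH(u(t,x),\xi)=h_0+h_1,
\]
where $p_0,h_0$ are the values for $u=0$. Since $s>d/2$, we have $|p_1|_{1,1}+|h_1|_{0,1}\le CE$ when $E$ is small.

\begin{prop}\label{high}
Let $s>d/2$. There are $R,\mu,c>0$ with the following property. Let $u$ satisfy $E(t)\le\mu$ for almost all $t\in[0,T]$, and let $\sigma\in\R$. Suppose $V\in L^\infty(0,T;H^\sigma)$, $V(0)\in H^\sigma$, $\mR\in L^1(0,T;H^\sigma)$ and
\begin{equation}\label{paraeq}
V_t=\big(\mB(0,D)+\mA(D)+\Op[p_1]\big)V+\mR .
\end{equation}
Then $V\in C([0,T],H^\sigma)$ and
\[
\|\chi(D)V(t)\|_\sigma\le C_\sigma e^{-ct}\|V(0)\|_\sigma+C_\sigma\int_0^te^{-c(t-\tau)}\big(\|\mR\|_\sigma+E\|V\|_\sigma\big)\,d\tau .
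\]
\end{prop}

\begin{proof}
Take $K$ from Lemma \ref{comp} for $X=\mB(0,\omega)$ and the form $Z$ in (D2). Put
\[
\kappa(\xi)=\theta(\xi)|\xi|^{-1}K(\xi/|\xi|),\qquad S=\tfrac12(\Op[h]+\Op[h]^*)+\kappa(D).
\]
Let $m\in C_c^\infty$ be scalar and supported in $|\xi|\ge R$. Then $Y=m(D)V$ solves
\[
Y_t=(\Op[p]+\mA(D))Y+r,\qquad r=m(D)\mR+[m(D),\Op[p_1]]V.
\]
In what follows, $O(\cdot)$ refers to the operator norm on $L^2$. We have $S=h_0(D)+O(\mu+R^{-1})$, so $\langle SY,Y\rangle$ is equivalent to $\|Y\|^2$ for small $\mu+R^{-1}$. As $\|u_t\|_{L^\infty}\le C\mu$, the operator $S$ is Lipschitz in $t$ with constant $C\mu$.

Now use Proposition \ref{para} (i)--(iii). Every error term contains $h_1$ or $p_1$, and $\kappa(D)$ maps $H^{-1}$ to $L^2$. Therefore
\[
S\big(\Op[p]+\mA(D)\big)=\Op[hp]+(h_0\mA+\kappa p_0)(D)+O(\mu+R^{-1}).
\]
By (H$_B$), both $hp$ and $h_0p_0$ are skew-hermitian. Part (ii), applied to their difference, gives $\Op[hp]+\Op[hp]^*=O(\mu)$. By the choice of $K$, the hermitian part of $h_0\mA+\kappa p_0$ is uniformly negative for $|\xi|\ge1$. For large $R$ and small $\mu$ we obtain
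$\frac d{dt}\langle SY,Y\rangle\le-c\|Y\|^2+C\|r\|\|Y\|$, and thus
\begin{equation}\label{Y}
\|Y(t)\|\le Ce^{-ct}\|Y(0)\|+C\int_0^te^{-c(t-\tau)}\|r\|\,d\tau .
\end{equation}

The symbols $m_\eps=\langle\xi\rangle^\sigma\chi(\xi)(1-\chi(\eps\xi))$ are bounded in $\Gamma^\sigma_1$. Hence $\|[m_\eps(D),\Op[p_1]]V\|\le C_\sigma E\|V\|_\sigma$, and the estimate follows as $\eps\to0$.

As $\eps,\eps'\to0$, the difference $m_\eps-m_{\eps'}$ tends to zero in $\Gamma_1^{\sigma+1}$. The corresponding commutators thus tend to zero on $H^{\sigma+1}$, and by density strongly on $H^\sigma$. By \eqref{Y} and dominated convergence, $m_\eps(D)V$ is Cauchy in $C([0,T],L^2)$. Finally, $(1-\chi(D))V$ is continuous because $V_t\in L^1(0,T;H^{\sigma-1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We fix $R$ as in Proposition \ref{high} and decrease $\mu\le1$ when necessary. A solution on $[0,T]$ is called \emph{small} if $E\le\mu$ almost everywhere. It is called \emph{regular} if it lies in $C([0,T],H^{s+3})\cap C^1([0,T],H^{s+2})$.

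\subsection{Basic inequalities}

\begin{lemma}\label{basic}
Let $u$ and $\tilde u$ be small solutions with data in $H^{s+1}\times H^s$.
\begin{enumerate}
\item[(i)] We have $u\in C([0,T],H^{s+1})\cap C^1([0,T],H^s)$ and
\begin{equation}\label{hi}
\|\chi(D)\partial u(t)\|_s\le Ce^{-ct}E_0+C\int_0^te^{-c(t-\tau)}EF\,d\tau .
\end{equation}
\item[(ii)] If $u$ is regular, then $E^*=\|u\|_{s+3}+\|u_t\|_{s+2}$ satisfies $E^*(t)\le Ce^{Ct}(1+E^*(0))$.
\item[(iii)] The distance $\Delta=\|u-\tilde u\|_s+\|u_t-\tilde u_t\|_{s-1}$ satisfies $\Delta(t)\le Ce^{Ct}\Delta(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{norm}, $V=(|D|u,u_t)$ solves \eqref{paraeq}. The remainder $\mR$ is the sum of $(0,g)$ and finitely many terms
\begin{equation}\label{rem}
\big(\beta(u)-\Op[\beta(u)]\big)m(D)V+\Op[\beta(u)](1-\theta(D))m(D)V,
\end{equation}
where $\beta$ is smooth, $\beta(0)=0$, and $m$ is homogeneous of degree one. By Proposition \ref{para} (i) and (iv), the $H^\sigma$-norm of \eqref{rem} is at most $CE\|V\|_\sigma$ for $\sigma\in\{s-1,s\}$; note that $2s-1>0$. For $\sigma=s+2$ it is at most $CE^*\|V\|_s$. Moreover $\|g\|_s\le CEF$ and $\|g\|_{s+2}\le CE^*$. Proposition \ref{high} now gives (i). Since $E^*\le C\|\chi(D)V\|_{s+2}+CE$, it also gives (ii), by Gronwall's lemma.

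For (iii), let $w=u-\tilde u$ and $V=(|D|w,w_t)$. This $V$ solves \eqref{paraeq} with the same $p_1$. The remainder consists of terms \eqref{rem}, of $g-\tilde g$, and of
\[
(\sfb^{jk}(u)-\sfb^{jk}(\tilde u))\partial_j\partial_k\tilde u,\qquad(\sfc^j(u)-\sfc^j(\tilde u))\partial_j\tilde u_t .
\]
Hence $\|\mR\|_{s-1}\le C\Delta$. We estimate the high frequencies by Proposition \ref{high}, and the low frequencies by integrating $\|w_t\|_{s-1}+\|V_t\|_{s-2}\le C\Delta$. This gives $\Delta(t)\le C\Delta(0)+C\int_0^t\Delta$.
\end{proof}

For the low frequencies we write \eqref{norm} as $\hat U_t=\mM\hat U+(0,\hat f)$, where $U=(u,u_t)$. Taking one space derivative out of the second-order terms, we have
\[
f=f_0+\sum_{j\ge1}\partial_jf_j,\qquad|f_j|\le C(|u|+|\partial u|)|\partial u|\quad(0\le j\le d).
\]
From now on $|\xi|\le2R$, and norms in $\xi$ are taken over this ball. Then
\begin{equation}\label{f}
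\|\hat f\|_{L^\infty_\xi}+\|\hat f\|_{L^2_\xi}\le CEF,\qquad
\big\||\xi|^{-\frac12}\hat f\big\|_{L^2_\xi}\le CE^{\frac12}F^{\frac32}\quad\text{if }d\ge2 .
\end{equation}
The first bound follows from $\|f_j\|_{L^1}\le CEF$. For the second, note that $\|u\|_{L^{2d}}^2\le C\||D|^{(d-1)/2}u\|^2\le CEF$ and $\|\partial u\|^2_{L^{2d}}\le CF^2\le CEF$. Then use H\"older's inequality and $L^{2d/(d+1)}\subset\dot H^{-1/2}$.

The first component of $\mM\hat U$ is $\hat u_t$. So Duhamel's formula and Lemma \ref{low} give
\begin{equation}\label{lo}
|\hat U|\le Ck_0|\hat U(0)|+Ck_0*|\hat f|,\qquad|\widehat{\partial u}|\le Ck_1|\hat U(0)|+Ck_1*|\hat f|,
\end{equation}
where $*$ is convolution in time over $[0,t]$. The kernels satisfy
\begin{equation}\label{ker}
\|k_0\|_{L^4_t}+\|k_1\|_{L_t^{4/3}}\le C|\xi|^{-\frac12},\qquad\|k_1\|_{L^2_t}+\|k_2\|_{L^1_t}+\|k_2\|_{L^2_t}\le C .
\end{equation}
Together, \eqref{hi} and \eqref{lo} control $E$ and $F$, because
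\[
E\le C\|\hat U\|_{L^2_\xi}+C\|\chi(D)\partial u\|_s,\qquad F\le C\|\widehat{\partial u}\|_{L^2_\xi}+C\|\chi(D)\partial u\|_s .
\]

\subsection{Global existence}

\begin{prop}\label{apriori}
Under the assumptions of Theorem \ref{main}, let $u$ be a regular solution on $[0,T]$, and put $\mN^2=\sup_{[0,T]}E^2+\int_0^TF^2$. If $\mN\le\mu$, then $\mN^2\le CE_0^2+C\mN^3$, with $C$ independent of $T$.
\end{prop}

\begin{proof}
By \eqref{hi}, the norm of $\chi(D)\partial u$ in $L^\infty_tH^s\cap L^2_tH^s$ is at most $C(E_0+\mN^2)$.

Let $d\ge2$. We apply Young's inequality in $t$ to \eqref{lo}, and then Minkowski's inequality. By \eqref{ker} and \eqref{f},
\[
\|\hat U\|_{L^\infty_tL^2_\xi}+\|\widehat{\partial u}\|_{L^2_tL^2_\xi}\le CE_0+C\big\||\xi|^{-\frac12}\hat f\big\|_{L^{4/3}_tL^2_\xi}\le CE_0+C\mN^2 .
\]
This proves the claim. In the rest of the proof $d=1$.

\emph{Step 1: derivatives.} Put $z=u_t+W(0)u_x$. At $u=0$ we have $\sfa^0\hat z=-(\mM^2\hat U)_1+i\sfc(\mM\hat U)_1-\sfb\hat u$, where the index denotes the first component. Hence $|\hat z|\le Ck_2|\hat U(0)|+Ck_2*|\hat f|$. Since $\|\hat f\|_{L^2_tL^2_\xi}\le C\mN^2$, this bound, \eqref{lo} and \eqref{ker} give
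\begin{equation}\label{z}
\sup_{[0,T]}F+\|z\|_{L^2_tL^2_x}\le C(E_0+\mN^2).
\end{equation}

\emph{Step 2: local energy balances.} We equip $\R^n$ with the scalar product $v\cdot w$ given by the entrywise real part of $H(0,1)$. The $P_i$ are then orthogonal projections, and we write $u^i=P_iu$. The matrix $(\Rep H(u,1))W(u)$ is symmetric. Differentiating it at $u=0$ shows that, on $\operatorname{ran}P_i$, the form $w'\cdot q(v,w)$ is symmetric in $w,w'$. By (N$_0$) it is symmetric there in all three arguments. Therefore
\[
u^i\cdot q(u,u_x)=\partial_xc_i+O\big(|u^i||u-u^i||u_x|\big),\qquad c_i=\tfrac13u^i\cdot q(u^i,u^i)+u^i\cdot q(u^i,u-u^i).
\]
Multiplying \eqref{sys} by $A^0(u)^{-1}$, we find
\begin{equation}\label{zeq}
z=-q(u,u_x)+\partial_tg^0+\partial_xg^1+O\big(|\partial u|^2+|u|^2|\partial u|\big),\qquad g^k=\sum_{j=0}^1A^0(u)^{-1}B^{jk}(u)\partial_ju .
\end{equation}
The scalar product with $u^i$ is
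\begin{gather}
\partial_te_i+\partial_x\phi_i=-\sum_{k=0}^1\partial_ku^i\cdot g^k+\rho_i,\label{bal}\\
e_i=\tfrac12|u^i|^2-u^i\cdot g^0,\qquad\phi_i=\tfrac12\lambda_i|u^i|^2-u^i\cdot g^1+c_i .\notag
\end{gather}
Put $J(t)=\sum_{i\ne l}\big\||u^i||u^l|\big\|$. From $\|u\|_{L^\infty}^2\le CEF$ we get $\int|u|^3|\partial u|\,dx\le CE^2F^2$, and so
\[
\|\rho_i\|_{L^1}\le C(JF+EF^2).
\]

\emph{Step 3: transversal interactions.} For $i\ne l$, \eqref{bal} and $\|e_i\|_{L^1}\le CE^2$ yield
\[
\frac d{dt}\iint_{x<y}e_i(x)e_l(y)\,dx\,dy=\int(e_i\phi_l-\phi_ie_l)\,dx+O\big(E^2(F^2+JF)\big).
\]
Since $|c_i|\le C|u||u^i|^2$, the integrand on the right equals
\[
\big(\tfrac14(\lambda_l-\lambda_i)+O(|u|)\big)|u^i|^2|u^l|^2+O\big(|u|^3|\partial u|+|u|^2|\partial u|^2\big).
\]
The double integral is $O(E^4)$. Integrating in time and summing over the pairs with $\lambda_l>\lambda_i$, we get $\|J\|^2_{L^2_t}\le C\mN^4+C\mN^3\|J\|_{L^2_t}$. Thus $\|J\|_{L^2_t}\le C\mN^2$, and $\int_0^T\|\rho_i\|_{L^1}\le C\mN^3$.

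\emph{Step 4: dissipation.} Sum \eqref{bal} over $i$, integrate, and insert $u_t=z-\sum\lambda_iu^i_x$. This gives
\[
\tfrac12\|u(t)\|^2+\sum_{i,l}\int_0^t\!\!\int u^i_x\cdot\beta_{il}u^l_x\le C\Big(E_0^2+\|u(t)\|F(t)+\mN^3+\int_0^t\big(\|z\|\|u_x\|+\|z\|^2\big)\Big),
\]
where $\beta_{il}=(\sfa^0)^{-1}(\sfb^{11}-\lambda_i\sfb^{10}-\lambda_l\sfb^{01}-\lambda_i\lambda_lI)$ at $u=0$. For $v\in\operatorname{ran}P_i$, (D1) says that $v\cdot\beta_{ii}v=-\Rep(v^tW_1v)\ge c|v|^2$. The terms with $i\ne l$ are bounded by a multiple of the right-hand side, because
\[
\frac d{dt}\int u^i\cdot\beta_{il}u^l_x=(\lambda_l-\lambda_i)\int u^i_x\cdot\beta_{il}u^l_x+O(\|z\|\|u_x\|).
\]
With \eqref{z} we conclude that $\|u(t)\|^2+\int_0^t\|\partial u\|^2\le CE_0^2+C\mN^3$. Together with the bound on $\chi(D)\partial u$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
As in \cite{S}, we use the classical local theory \cite[Chapter 5]{T}. It states that, under (H$_B$) and for $\sigma>d/2+1$, data in $H^{\sigma+1}\times H^\sigma$ with $u_0$ valued in a compact subset of $\mU$ have a solution in $C([0,T],H^{\sigma+1})\cap C^1([0,T],H^\sigma)$. Here $T>0$ depends only on that subset and on a bound for the norm of the data. We take $\sigma=s+2$.

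Let the data be mollified; this does not increase $E_0$ or $E_1$. If $\delta$ is small, Proposition \ref{apriori} and continuity in $T$ give $\mN\le CE_0\le\mu/2$ as long as the regular solution exists. By Lemma \ref{basic} (ii), it is global.

Now remove the mollification. By Lemma \ref{basic} (iii), the pairs $(u,u_t)$ converge in $H^s\times H^{s-1}$, locally uniformly in $t$. By interpolation they converge in $H^{s'+1}\times H^{s'}$ for every $s'<s$. The limit is a small solution satisfying \eqref{energy}, and it is continuous by Lemma \ref{basic} (i). Any other continuous solution is small shortly after each time at which the two agree, so Lemma \ref{basic} (iii) gives uniqueness.

It remains to prove the convergence. Since $EF\in L^2(0,\infty)$, the right-hand side of \eqref{hi} tends to zero. For almost every $\xi$, the term $k_1*|\hat f|$ is a convolution of two functions in $L^2_t$, and so it tends to zero as $t\to\infty$. It is dominated by $C\|\hat f(\cdot,\xi)\|_{L^2_t}\in L^2_\xi$. Thus \eqref{lo} and dominated convergence give $F\to0$. For $d\ge2$, the same argument applies to $k_0*|\hat f|$ with the exponents $4$ and $4/3$, and gives $E\to0$.
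\end{proof}

\subsection{Rates of decay}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By the approximation above, we may assume that $u$ is regular. Put
\[
X_\alpha(t)=\sup_{\tau\le t}(1+\tau)^\alpha\big(E(\tau)+(1+\tau)^{\frac12}F(\tau)\big).
\]
We use $\|k_l(t)\|_{L^2_\xi}\le C(1+t)^{-d/4-l/2}$ and $\|k_l(t)\|_{L^\infty_\xi}\le C(1+t)^{-l/2}$.

\emph{The case $d\ge3$.} By \eqref{energy}, $EF\le C\delta X_{d/4}(1+\tau)^{-b}$ with $b=d/4+1/2>1$. For $0\le a\le b$,
\[
\int_0^t(1+t-\tau)^{-a}(1+\tau)^{-b}\,d\tau\le C(1+t)^{-a}.
\]
So \eqref{hi}, \eqref{lo} and the bound on $\|\hat f\|_{L^\infty_\xi}$ give $X_{d/4}\le CE_1+C\delta X_{d/4}$, which proves \eqref{decay}.

\emph{The case $d=2$.} Let $0\le\alpha\le1/2$. On $[0,t/2]$ we estimate the convolutions in \eqref{lo} as before. On $[t/2,t]$ we use the second bound in \eqref{f}, together with
\[
|\xi|^{\frac12}k_l(t-\tau,\xi)\le C(1+t-\tau)^{-\frac14-\frac l2},\qquad E^{\frac12}F^{\frac32}\le X_0X_\alpha(1+\tau)^{-\alpha-\frac34}.
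\]
In \eqref{hi} we use $EF\le X_0X_\alpha(1+\tau)^{-\alpha-1/2}$. The result is
\[
X_\alpha(t)\le CE_1+CX_0X_\alpha+C\sup_{t'\le t}(1+t')^{\alpha-\frac12}\int_0^{t'}EF\,d\tau,
\]
where $E_1$ can be replaced by $E_0$ if $\alpha=0$. For $\alpha\in\{0,\frac13\}$ the last term is at most $CX_0X_\alpha$. Hence $X_0\le CE_0$ by continuity, and then $X_{1/3}\le CE_1$. It follows that $\int_0^\infty EF\le CE_1^2$, and the choice $\alpha=1/2$ gives \eqref{decay}.

\emph{The case $d=1$.} Call an expression \emph{admissible} if it has the form $\partial_tr^0+\partial_xr^1+r^2$ with
\[
|r^0|+|r^1|\le C(|u|+|\partial u|)^2,\qquad|r^2|\le C\big(|\partial u|^2+|u|^2|\partial u|\big).
\]
We claim that $f$ is admissible. By definition,
\[
\sfa^0(0)^{-1}f=z-\sum_{j,k=0}^1A^0(0)^{-1}B^{jk}(0)\partial_j\partial_ku .
\]
By \eqref{zeq}, this differs from $-q(u,u_x)$ by an admissible expression. Also by \eqref{zeq} and the product rule, every bilinear expression in $u$ and $z$ is admissible. Now (N) gives $q(u^i,u^i_x)=\frac12\partial_xq(u^i,u^i)$, and for $i\ne l$,
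\[
(\lambda_i-\lambda_l)\,q(u^i,u^l_x)=(\partial_t+\lambda_i\partial_x)q(u^i,u^l)-q(P_iz,u^l)-q(u^i,P_lz).
\]
This proves the claim.

Integrating the term $\partial_tr^0$ by parts in Duhamel's formula, we obtain from Lemma \ref{low}
\[
|\hat U|\le Ck_0\big(|\hat U(0)|+|\hat r^0(0)|\big)+C|\hat r^0|+Ck_1*(|\hat r^0|+|\hat r^1|)+Ck_0*|\hat r^2| .
\]
Let $X=X_{1/4}$. As long as $X\le1$, we have
\[
\|r^0\|_{L^1}+\|r^1\|_{L^1}\le CX^2(1+\tau)^{-\frac12},\quad\|r^2\|_{L^1}\le CX^2(1+\tau)^{-\frac32},\quad EF\le X^2(1+\tau)^{-1}.
\]
With \eqref{hi} this gives $E(t)\le C(E_1+X^2)(1+t)^{-1/4}$. Next, \eqref{lo} started at time $t/2$ gives
\[
\|\widehat{\partial u}(t)\|_{L^2_\xi}\le C(1+t)^{-\frac12}E(t/2)+C\int_{t/2}^t(1+t-\tau)^{-\frac34}EF\,d\tau\le C(E_1+X^2)(1+t)^{-\frac34}.
\]
Using \eqref{hi} once more, we get $X\le CE_1+CX^2$. For small $E_1$, continuity yields $X\le CE_1$.
\end{proof}

\section{Two counterexamples}

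In both examples the following observation verifies (D2) and (D3).

\begin{remark}\label{check}\upshape
Suppose that $\sfa^0=I$ and $\sfc=-2\sfa$ at $u=0$. Suppose also that, for each $\omega$, the matrices $\sfa(0,\omega)$ and $\sfb(0,\omega)$ are simultaneously diagonalizable, with pairs of real eigenvalues $(a,b)$ such that $a^2+b>0$. Then the linearization splits into scalar equations with dispersion relations
\[
(\lambda+ia|\xi|)^2+(\lambda+ia|\xi|)+(a^2+b)|\xi|^2=0,
\]
so (D3) holds. In each $2\times2$ block the spectral projections of $\mB$ are $\Pi=\frac12\big(I\pm(\mB+ia)/(i\sqrt{a^2+b})\big)$. They have rank one and $\operatorname{tr}(\Pi\mA)=-\frac12$. Hence $\Pi\mA\Pi=-\frac12\Pi$ for every spectral projection of the full matrix $\mB$. Any symmetrizer satisfies $\mH\Pi=\Pi^*\mH$. So $\langle\mH\mA v,v\rangle=-\frac12\langle\mH v,v\rangle$ on the eigenspaces, and (D2) holds.
\end{remark}

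The system in Theorem \ref{blow} has three parts, each driving the next. The first turns arbitrarily small data into heat kernels of mass one. These form a symmetric convection matrix in the second part, which is linear in its own unknown and has a growing solution. This solution forces a hyperbolic Burgers equation, which blows up. Letters used in Sections 3 and 4 will be given new meanings.

\subsection{Parabolic rescaling}

We study large times by iterated rescaling, as in the renormalization method of Bricmont, Kupiainen and Lin \cite{BKL}; for damped wave equations see also \cite{GR}. Let $L=\partial_t^2+\partial_t-\partial_x^2$, and consider linear systems
\begin{equation}\label{lin}
Lv+V(t,x)v_x=0
\end{equation}
with smooth $V$. Data in $C_c^\infty$ give smooth solutions with compact support in $x$, both forwards and backwards in time. For any function $v$, put $v_k(t,x)=2^kv(4^kt,2^kx)$. If $v$ solves \eqref{lin}, then $v_k$ solves
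\begin{equation}\label{resc}
\eps^2v_{tt}+v_t+Vv_x=v_{xx},\qquad1\le t\le4,
\end{equation}
with $\eps=2^{-k}$ and with $V_k$ in place of $V$. We use the spaces
\[
Y^l=\{f:f\cosh x\in H^l\},\qquad\mX=Y^1\times Y^0,\qquad\mY=L^4(1,4;Y^1)\subset\mV=L^4(1,4;C_0(\R)).
\]
For $\mathbf f=(f_0,f_1)\in\mX$, let $v$ solve \eqref{resc} with $(v,\eps v_t)(1)=\mathbf f$. For $\eps=0$ we prescribe only $v(1)=f_0$. Define
\[
\mT_\eps[V]\mathbf f=v\in\mY,\qquad\mP_\eps[V]\mathbf f=\big(2v(4,2\,\cdot),\,4\eps v_t(4,2\,\cdot)\big)\in\mX .
\]
For a solution of \eqref{lin}, the states $\mathbf v_k=(v_k,2^{-k}\partial_tv_k)(1)$ satisfy
\[
\mathbf v_{k+1}=\mP_{2^{-k}}[V_k]\mathbf v_k .
\]
For a function $\Omega$ on $\R$, let $\Omega^\sharp(t,x)=t^{-1/2}\Omega(x/\sqrt t)$ and $\mP[\Omega]=\mP_0[\Omega^\sharp]$. Finally, let $G(y)=(4\pi)^{-1/2}e^{-y^2/4}$, so that $G^\sharp$ is the heat kernel.

\begin{lemma}\label{limit}
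Let $\Omega\in C_0(\R)$ be matrix-valued. As $(\eps,V)\to(0,\Omega^\sharp)$ in $[0,1]\times\mV$, we have $\mT_\eps[V]\to\mT_0[\Omega^\sharp]$ and $\mP_\eps[V]\to\mP[\Omega]$ in operator norm. The operator $\mP[\Omega]$ is compact.
\end{lemma}

\begin{proof}
Duhamel's formula reads
\begin{equation}\label{duh}
(v,\eps v_t)(t)=S_\eps(t-1)\mathbf f-\int_1^tN_\eps(t-\tau)Vv_x\,d\tau,
\end{equation}
with the Fourier multipliers
\[
S_\eps=\begin{pmatrix}K+\eps^2K_t&\eps K\\-\eps\xi^2K&\eps^2K_t\end{pmatrix},\qquad N_\eps=\begin{pmatrix}K\\\eps K_t\end{pmatrix},\qquad K=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\Delta}.
\]
Here $\Delta=\sqrt{1-4\eps^2\xi^2}$, $\Rep\Delta\ge0$, and $\lambda_\pm=(-1\pm\Delta)/(2\eps^2)$. For $\eps=0$, $K=e^{-t\xi^2}$. Because of the weight, we must bound these entire functions on the lines $\operatorname{Im}\xi=\pm1$. We claim that there, for $0<t\le3$ and $0<\eps\le1/50$,
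\begin{equation}\label{Kb}
|K|\le C,\qquad|\xi K|+\eps|K_t|\le C|\xi|e^{-t|\xi|^2/2}\,\mathbf 1_{\{\eps|\xi|\le1/4\}}+C\eps^{-1}e^{-ct/\eps^2}.
\end{equation}
If $\eps|\xi|\le1/4$, then $|\Delta-1|\le1/4$, and $\lambda_++\xi^2=\xi^2(\Delta-1)/(\Delta+1)$. Hence $\Rep\lambda_+\le2-|\xi|^2/2$ and $\Rep\lambda_-\le-1/(2\eps^2)$, which gives \eqref{Kb}. If $\eps|\xi|>1/4$, put $\zeta=2\eps\xi$. From $|1-\zeta^2|^2=(1-|\zeta|^2)^2+16\eps^2$ we get
\[
(\Rep\Delta)^2=\tfrac12\big(|1-\zeta^2|+\Rep(1-\zeta^2)\big)\le(1-|\zeta|^2)_++2\eps+4\eps^2<0.81 .
\]
Thus $\Rep\lambda_\pm\le-1/(20\eps^2)$ and $|K|\le\min\{2/|\Delta|,\,t/\eps^2\}\,e^{-t/(20\eps^2)}$. Now \eqref{Kb} follows from $|\zeta|\le1+|\Delta|$ and $2\eps^2K_t=e^{\lambda_+t}+e^{\lambda_-t}-K$.

By \eqref{Kb}, $\|S_\eps(t)\|_{\mX\to\mX}\le C$ and $\|N_\eps(t)\|_{Y^0\to\mX}\le Ct^{-1/2}$. For fixed $t>0$ we have $K\to e^{-t\xi^2}$ and $\eps K_t\to0$ locally uniformly in $\xi$, and \eqref{Kb} controls large $\xi$. So $S_\eps(t)\to S_0(t)$ and $N_\eps(t)\to N_0(t)$ in norm.

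On $L^\infty(1,4;\mX)$ with the weight $e^{-\beta t}$, the integral operator in \eqref{duh} has norm at most $C\beta^{-1/4}\|V\|_\mV$, by H\"older's inequality. Hence the operator $\mathbf f\mapsto(v,\eps v_t)(t)$ is bounded, and Lipschitz in $V$ on bounded subsets of $\mV$, uniformly in $\eps$ and $t$. It therefore suffices to consider $V=\Omega^\sharp$. Let $\omega(t)$ be the upper limit, along a sequence $\eps\to0$, of the distance in norm between this operator and the one for $\eps=0$. Then $\omega$ is bounded, and Fatou's lemma gives $\omega(t)\le C\int_1^t(t-\tau)^{-1/2}\omega(\tau)\,d\tau$ for $t>1$. So $\omega=0$ on $(1,4]$. This proves the convergence of $\mP_\eps$ and, by dominated convergence, that of $\mT_\eps$.

For $\eps=0$ and $\|\mathbf f\|\le1$, formula \eqref{duh} bounds $v(4)$ in $Y^1\cap H^{3/2}$. The $Y^1$-norm of $v(4,2\,\cdot)$ on $\{|x|>r\}$ is therefore $O(e^{-r})$, and Rellich's theorem gives compactness.
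\end{proof}

\subsection{Generation of mass}

For $p=(p^1,\dots,p^4)$, consider the system
\begin{equation}\label{pump}
Lp^1=0,\qquad Lp^2+p^1p^3_x=0,\qquad Lp^3+p^1p^2_x=0,\qquad Lp^4+p^3p^4_x=0 .
\end{equation}
It has the form $Lp+A_*(p)p_x=0$, where $A_*(p)$ is symmetric and linear in $p$. It is solved by three successive linear problems, so its solutions are global. Fix an even $\phi\in C_c^\infty(\R)$ with $\int\phi=1$.

\begin{prop}\label{mass}
There are arbitrarily small $\gamma\in\R^4$ such that the solution of \eqref{pump} with $p(0)=\gamma\phi$ and $p_t(0)=0$ satisfies $(p^4)_k\to G^\sharp$ in $\mV$.
\end{prop}

\begin{proof}
\emph{Step 1: two stable profiles.} The odd function $\Psi(y)=\frac12G(y)\int_0^yG$ satisfies $\Psi'+\frac y2\Psi=\frac12G^2$. Hence $\Psi^\sharp_t+G^\sharp G^\sharp_x=\Psi^\sharp_{xx}$. Two integrations by parts give
\begin{equation}\label{kappa}
\kappa:=\int_1^4\!\!\int G^\sharp\Psi^\sharp_x\,dx\,dt=-\int_1^4\!\!\int\Psi^\sharp G^\sharp_x\,dx\,dt=\frac{\log4}4\int G^3>0 .
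\end{equation}
We treat two cases at once. In the first, $v$ is scalar, $\Omega=0$ and $\Phi=G$. In the second,
\[
\Omega=\begin{pmatrix}0&0\\G&0\end{pmatrix},\qquad\Phi=(G,\Psi),
\]
and we restrict $\mX$ to functions $v=(v^1,v^2)$ with $v^1$ even and $v^2$ odd. Let $\mP=\mP[\Omega]$ and $\mathbf e=(\Phi,0)$. Let $\ell(\mathbf f)$ be the integral of the first component of $f_0$. Then $\mP\mathbf e=\mathbf e$, $\ell\mP=\ell$ and $\ell(\mathbf e)=1$.

The compact operator $\mP-\mathbf e\ell$ has spectral radius less than one. Indeed, an eigenvector with eigenvalue of modulus at least one has $\ell(\mathbf f)=0$ and $f_1=0$. On scalar functions, $\mP[0]^k$ acts by $\hat f\mapsto e^{-(1-4^{-k})\xi^2}\hat f(2^{-k}\xi)$, which tends to zero if $\int f=0$. So the first component of $f_0$ vanishes. The second, if present, then evolves by $\mP[0]$ and is odd, so it vanishes too. We pass to an equivalent norm in which $\|\mP-\mathbf e\ell\|=\rho<1$.

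For a solution of \eqref{lin} with the stated parities, put
\begin{gather*}
m_k=\int(v^1+v^1_t)(4^k,x)\,dx=\ell(\mathbf v_k)+O(2^{-k}\|\mathbf v_k\|),\qquad d_k=\|\mathbf v_k-m_k\mathbf e\|,\\
\eta_k=2^{-k}+\|\mP_{2^{-k}}[V_k]-\mP\|+\|\mT_{2^{-k}}[V_k]-\mT_0[\Omega^\sharp]\| .
\end{gather*}
If $\eta_k\le1$, then
\begin{gather*}
d_{k+1}\le\rho d_k+C\eta_k(|m_k|+d_k),\qquad|m_{k+1}-m_k|\le C\eta_k(|m_k|+d_k),\\
\|v_k-m_k\Phi^\sharp\|_\mY\le C(d_k+\eta_k|m_k|).
\end{gather*}
These inequalities have two immediate consequences.
\begin{itemize}
\item[(a)] If $V_k\to\Omega^\sharp$ in $\mV$ and $m_k\to m$, then $d_k\to0$ and $v_k\to m\Phi^\sharp$ in $\mY$.
\item[(b)] For each $\vartheta\in(0,1)$ there is $\eta>0$ with the following property. Suppose $\eta_k\le\eta$ for all $k\ge k_0$. If $m_k>0$ and $d_k\le\vartheta m_k$ for $k=k_0$, then the same holds for all $k\ge k_0$, and $\|v_k/m_k-\Phi^\sharp\|_\mY\le C\vartheta$.
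\end{itemize}

\emph{Step 2: slow exchange of mass.} For a parameter $b\ge0$, solve
\[
Lq=0,\qquad L\sigma+b^4qr_x=0,\qquad Lr+q\sigma_x=0,\qquad Lz+b^3rz_x=0,
\]
with initial values $(q,\sigma,r,z)=(\phi,\phi,0,\phi)$ and zero initial velocities. Then $q$ and $\sigma$ are even and $r$ is odd. By (a), $q_k\to G^\sharp$. We apply Step 1 to the pair $(\sigma,r)$, whose masses we call $m_k$, and to $z$, whose masses we call $M_k$.

Fix a small $\vartheta$ and the corresponding $\eta$. For $b=0$ we have $m_k=M_k=1$, so $d_k\to0$ in both cases by (a). Using Lemma \ref{limit}, choose $k_0$ and $\beta>0$ such that, in both cases:
\begin{itemize}
\item $d_{k_0}<\vartheta/2$ for $b=0$, and $\|q_k-G^\sharp\|_\mY\le\vartheta$ for $k\ge k_0$;
\item $\eta_k\le\eta$ whenever $k\ge k_0$ and $V_k$ is within distance $\beta$ in $\mV$ of its value for $b=0$.
\end{itemize}
Let $b>0$ be small. By continuous dependence on the interval $[0,4^{k_0}]$, we have $m_{k_0},M_{k_0}\in[\frac12,2]$, and still $d_{k_0}<\vartheta/2$ in both cases. Thus (b) applies to $(\sigma,r)$. Integrating the equation for $\sigma$ and using \eqref{kappa}, we find for $k\ge k_0$
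\[
m_{k+1}=m_k-b^4\int_1^4\!\!\int q_k\,\partial_xr_k=m_k(1-b^4\kappa_k),\qquad\kappa_k=\kappa+O(\vartheta)\in[\kappa/2,2\kappa].
\]
So $m_k$ decreases geometrically, and
\[
\frac1{4\kappa b^4}\le\sum_{k\ge k_0}m_k<\infty .
\]
In particular $\|b^3r_k\|_\mV\le Cb^3m_k\le\beta$, so (b) applies to $z$ as well. By \eqref{kappa} again,
\[
M_{k+1}=M_k-b^3\int_1^4\!\!\int r_k\,\partial_xz_k=M_k(1+b^3m_k\kappa_k'),\qquad\kappa_k'\in[\kappa/2,2\kappa].
\]
Hence $M_k$ converges to a finite limit $M\ge1/(16b)$. By (a), $z_k\to MG^\sharp$.

The function $p=(b^2q,\,b\sigma,\,b^3r,\,z/M)$ solves \eqref{pump}, with $\gamma=(b^2,b,0,1/M)=O(b)$, and has the required limit.
\end{proof}

\subsection{Growth under symmetric convection}

In the next proof we prescribe a solution first and then find the coefficient. This way of building counterexamples is familiar from Tao \cite{Tao}.

\begin{prop}\label{grow}
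There are $N$ and real symmetric $4\times4$ matrices $S_1,\dots,S_N$ such that, for $\Omega(y)=\sum_{j=1}^NG(\sqrt j\,y)S_j$, the operator $\mP[\Omega]$ has spectral radius larger than $8$.
\end{prop}

\begin{proof}
Let $\mL=\partial_y^2+\frac y2\partial_y-2$. It suffices to find an even, symmetric $\Omega_0\in C_c(\R,\R^{4\times4})$ and a smooth $\Phi\in Y^1\setminus\{0\}$ with
\begin{equation}\label{eig}
\Omega_0\Phi'=\mL\Phi .
\end{equation}
Indeed, $t^2\Phi(x/\sqrt t)$ then solves $v_t+\Omega_0^\sharp v_x=v_{xx}$, so $32$ is an eigenvalue of $\mP[\Omega_0]$. By the Weierstrass theorem in the variable $e^{-y^2/4}\in[0,1]$, the function $\Omega_0$ is a uniform limit of functions $\Omega$ of the stated form. By Lemma \ref{limit} the eigenvalue is isolated and $\mP[\Omega]\to\mP[\Omega_0]$ in norm. So $\mP[\Omega]$ eventually has an eigenvalue near $32$.

The function $\psi(y)=\int_y^\infty(\eta-y)^4G(\eta)\,d\eta$ satisfies $\mL\psi=0$, because $t^2\psi(x/\sqrt t)$ solves the heat equation. Also $\psi>0$, $\psi'<0$ and $\psi''>0$. Choose smooth positive functions $r_1,r_2$ on $(0,\infty)$ with
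\[
r_1=\psi(-y)+\psi(y),\quad r_2=\psi(-y)-\psi(y)\quad\text{for }y\le1,\qquad r_1=r_2=\psi\quad\text{for }y\ge2 .
\]
Outside $[1,2]$ we have $\mL r_i=0$ and $r_i'\ne0$. The numbers
\[
I_i=\int_1^2e^{y^2/2}r_i'\,\mL r_i\,dy=\Big[e^{y^2/2}\big(\tfrac12(r_i')^2-r_i^2\big)\Big]_1^2+\int_1^2ye^{y^2/2}r_i^2\,dy
\]
are positive if we take $r_i$ large enough inside $(1,2)$. After multiplying $r_2$ by a positive constant, we have $I_1=I_2$. Then
\[
\Theta(y)=2e^{-y^2/2}\int_0^ye^{\eta^2/2}\big(r_2'\,\mL r_2-r_1'\,\mL r_1\big)\,d\eta
\]
is supported in $[1,2]$. Take $\zeta\in C_c^\infty((\frac12,3))$ with $\zeta=1$ on $[1,2]$, and a constant $\Lambda>0$ with $4\Lambda^2>\max|\Theta|$. Define angles $\theta_i$, vanishing near $y=0$, by
\[
r_1\theta_1'=\Lambda\zeta+\frac{\Theta}{4\Lambda},\qquad r_2\theta_2'=\Lambda\zeta-\frac{\Theta}{4\Lambda},
\]
and put $\alpha_i=r_i(\cos\theta_i,\sin\theta_i)^t$. Since $\theta_i'>0$ on $[1,2]$, we have $\alpha_i'\ne0$ on $(0,\infty)$. A direct computation gives
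\[
\alpha_i'\cdot\mL\alpha_i=r_i'\,\mL r_i+\tfrac12e^{-y^2/2}\big(e^{y^2/2}(r_i\theta_i')^2\big)' .
\]
As $(r_1\theta_1')^2-(r_2\theta_2')^2=\Theta$, it follows that $\alpha_1'\cdot\mL\alpha_1=\alpha_2'\cdot\mL\alpha_2=:\nu$. Therefore the $2\times2$ matrix
\[
Z=\frac{(\mL\alpha_1)(\alpha_2')^t}{|\alpha_2'|^2}+\frac{\alpha_1'(\mL\alpha_2)^t}{|\alpha_1'|^2}-\nu\,\frac{\alpha_1'(\alpha_2')^t}{|\alpha_1'|^2|\alpha_2'|^2}
\]
satisfies $Z\alpha_2'=\mL\alpha_1$ and $Z^t\alpha_1'=\mL\alpha_2$. It is smooth and supported in $[\frac12,3]$. Extend $\alpha_1$ and $Z$ to $\R$ as even functions and $\alpha_2$ as an odd function. The extensions are smooth, and the $\alpha_i$ decay like Gaussians. Then \eqref{eig} holds with
\[
\Phi=\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix},\qquad\Omega_0=\begin{pmatrix}0&Z\\Z^t&0\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{blow}}

Take $N$, $S_j$ and $\Omega$ from Proposition \ref{grow}. The unknown is $u=(p^{(1)},\dots,p^{(N)},w,h)$, with each entry in $\R^4$, so $n=4N+8$. The system is
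\begin{align*}
p^{(j)}_{tt}+p^{(j)}_t+j^{-1/2}A_*(p^{(j)})\,p^{(j)}_x&=j^{-1}p^{(j)}_{xx},&&1\le j\le N,\\
w_{tt}+w_t+\sum\nolimits_j p^{(j),4}\,S_jw_x&=w_{xx},\\
h^i_{tt}+h^i_t+h^ih^i_x&=2h^i_{xx}+w^i_{xx},&&1\le i\le4,
\end{align*}
where $p^{(j),4}$ is the fourth component of $p^{(j)}$. It has the form \eqref{semi} with $A(u)$ symmetric and linear in $u$, so (H$_A$) holds with $H=I$. The matrix $B$ is diagonalizable with positive eigenvalues, which gives (H$_B$). Also $B+B^t>0$, which is (D1). Remark \ref{check} gives (D2) and (D3).

\emph{The data.} Take $p$ from Proposition \ref{mass}, and put $p^{(j)}(t,x)=p(t,\sqrt j\,x)$. These functions solve the first $N$ equations. Their data depend linearly on $\gamma\in\R^4$, so they can be made arbitrarily small in the given norm. Fix such a $\gamma$.

The equation for $w$ is now of the form \eqref{lin}, with $V_k\to\Omega^\sharp$. Hence $\mP_k:=\mP_{2^{-k}}[V_k]$ converges in norm to the compact operator $\mP=\mP[\Omega]$. Choose $\rho>8$ below the spectral radius of $\mP$, such that no eigenvalue has modulus $\rho$. Let $\mX=\mX_+\oplus\mX_-$ be the corresponding spectral splitting; then $0<\dim\mX_+<\infty$. In a suitable equivalent norm there are $\rho_-<\rho<\rho_+$ with
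\[
\|\mP\mathbf f_+\|\ge\rho_+\|\mathbf f_+\|,\qquad\|\mP\mathbf f_-\|\le\rho_-\|\mathbf f_-\| .
\]
So there is $k_0$ such that, for $k\ge k_0$, the operator $\mP_k$ maps the open cone $\{\|\mathbf f_-\|<\|\mathbf f_+\|\}$ into itself and satisfies $\|(\mP_k\mathbf f)_+\|\ge\rho\|\mathbf f_+\|$ on it.

Choose $\mathbf w_{k_0}\in C_c^\infty$ in this cone, and solve for $w$ in both directions from $t=4^{k_0}$. The data of $w$ at $t=0$ lie in $C_c^\infty$. Multiplying $w$ by a constant, we make them as small as we wish. For $k\ge k_0$ we have
\begin{equation}\label{wgrow}
\|\mathbf w_k\|\ge c\rho^k,\qquad\|(\mathbf w_k)_+\|\ge\tfrac12\|\mathbf w_k\| .
\end{equation}
Finally, let $h(0)=h_t(0)=0$.

\emph{Blow-up.} The equation for $h$ is a semilinear wave equation with a smooth source. By the energy and Moser estimates, its smooth solution continues as long as it is bounded. Suppose that it is global. It is supported in $|x|\le C(1+t)$. As in Escudero's proof of blow-up for large data \cite{Es}, we consider the first moment $I(t)=\sum_i\int xh^i\,dx$. It satisfies
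\[
I''+I'=\tfrac12\|h\|^2,\qquad I(0)=I'(0)=0,\qquad|I|\le C(1+t)^{\frac32}\|h\| .
\]
We use a test function as in \cite{Z}. Let $T\ge1$ and $\zeta(t)=\zeta_0(t/T)^4$, where $\zeta_0$ is a smooth cut-off that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then
\[
\int_0^\infty\zeta\|h\|^2=2\int_0^\infty I(\zeta''-\zeta')\le CT^{\frac12}\int_0^{2T}\zeta^{\frac12}\|h\|\le CT\Big(\int_0^\infty\zeta\|h\|^2\Big)^{\frac12}.
\]
So $\int_0^T\|h\|^2\le CT^2$, which after rescaling becomes $\int_1^4\|h_k\|^2\le C8^k$. The rescaled equation is
\[
\partial_x^2w^i_k=4^{-k}\partial_t^2h^i_k+\partial_th^i_k+\tfrac12\partial_x(h^i_k)^2-2\partial_x^2h^i_k .
\]
Hence $\partial_x^2w_k=O(8^k)$ in the sense of distributions on $(1,4)\times\R$. By \eqref{wgrow}, $\partial_x^2w_k/\|\mathbf w_k\|\to0$.

On the other hand, a subsequence of $\mathbf w_k/\|\mathbf w_k\|$ converges weakly to some $\mathbf f\in\mX$. By \eqref{wgrow} and $\dim\mX_+<\infty$, we have $\mathbf f_+\ne0$, and so $\mP\mathbf f\ne0$. By Lemma \ref{limit}, $w_k/\|\mathbf w_k\|$ converges weakly along this subsequence to $\bar w=\mT_0[\Omega^\sharp]\mathbf f\in C([1,4],Y^1)$. Since $\bar w_{xx}=0$, we have $\bar w=0$. This contradicts $\mP\mathbf f\ne0$. Thus $h$ becomes unbounded in finite time.\qed

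\subsection{Proof of Theorem \ref{rough}}

\emph{The system.} Let $\gamma_1,\dots,\gamma_d$ be real symmetric matrices with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}I$; such matrices exist for $n=2^d$. Put $\sfD=\sum\gamma_j\partial_j$, $\gamma(\omega)=\sum\gamma_j\omega_j$ and $f(u)=\frac12(u^1)^2e_1$. Consider
\begin{equation}\label{dirac}
u_t+\tfrac12\sfD u+\tfrac12\partial_1f(u)=-(\partial_t+\sfD)\big(u_t+\partial_1f(u)\big).
\end{equation}
This system has the form \eqref{sys}, and (H$_A$) holds with $H=I$. In the variables $(V_1,\,V_2+i\omega_1f'(u)V_1)$, the matrix $\mB(u,\omega)$ becomes
\[
\begin{pmatrix}-i\omega_1f'(u)&I\\0&-i\gamma(\omega)\end{pmatrix}.
\]
For $|u|\le1/2$ the diagonal blocks are skew-hermitian and have disjoint spectra. A further smooth change of basis therefore removes the off-diagonal block, which proves (H$_B$). At $u=0$ we have $\sfa=\frac12\gamma(\omega)$, $\sfb=0$ and $\sfc=-\gamma(\omega)$. So $W_1=-\frac14I$, and (D) follows with Remark \ref{check}.

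\emph{The data.} Since $H^{d/2+1}$ does not embed in $C^1$, there are $\phi\in C_c^\infty(\R^d)$ with $\partial_1\phi(0)=-1$ and $\|\phi\|_{d/2+1}$ arbitrarily small. Fix one. For $\lambda\ge1$, let
\[
u_0(x)=\lambda^{-1}\phi(\lambda x)e_1,\qquad u_1=-\partial_1f(u_0)-\tfrac12u_0=-\lambda^{-1}\big(\phi\,\partial_1\phi+\tfrac12\phi\big)(\lambda x)\,e_1 .
\]
Then $\|u_0\|_{d/2+1}\le\|\phi\|_{d/2+1}$, while $\|u_1\|_{d/2}$ and both $L^1$-norms tend to zero as $\lambda\to\infty$. Suppose that solutions in $C([0,2],H^1)\cap C^1([0,2],L^2)$ exist for a sequence $\lambda\to\infty$. We derive a contradiction.

\emph{Reduction to a Burgers equation.} Put $v(t,x)=\lambda u(t,x/\lambda)$ and $m=v_t+\partial_1f(v)+\frac12v$. Then \eqref{dirac} becomes
\[
m_t+\lambda\sfD m+\tfrac12m=\tfrac14v,\qquad m(0)=0,\qquad v(0)=\phi e_1 .
\]
In particular $m\in C([0,2],L^2)$, and $\frac d{dt}(\|v\|^2+4\|m\|^2)=-\|v-2m\|^2$. Hence $\|v(t)\|\le\|\phi\|$.

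For every ball $\mathcal O$ we have the local energy decay $\|e^{\pm it|D|}g\|_{L^2(\R\times\mathcal O)}\le C_{\mathcal O}\|g\|$. To see this, split $\hat g$ into pieces supported in cones $\pm\xi_j\ge|\xi|/\sqrt d$, replace the variable $\xi_j$ by $|\xi|$, and use Plancherel's theorem for fixed $x_j$. The same bound follows for $e^{-t\sfD}$. Duhamel's formula then gives
\[
\|m\|_{L^2((0,2)\times\mathcal O)}\le C_{\mathcal O}\lambda^{-1/2}\|\phi\|\to0 .
\]

\emph{Crossing of characteristics.} We use the kinetic formulation of \cite{LPT}. Let $\chi_\lambda(t,x,\sigma)$ be the indicator function of $\{\sigma<v^1(t,x)\}$. Since $v\in H^1((0,2)\times\R^d)$, the chain rule gives
\[
\big(\partial_t+\sigma\partial_1-\tfrac\sigma2\partial_\sigma\big)\chi_\lambda=m^1\,\delta(\sigma-v^1).
\]
The right-hand side tends to zero locally as a measure. So a weak-$*$ limit point $\chi$ of $\chi_\lambda$ solves the homogeneous transport equation, with the indicator function of $\{\sigma<\phi(x)\}$ as initial value. Thus, with $\tau=2(1-e^{-t/2})$ and $x=(x_1,x')$,
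\[
\chi(t,x,e^{-t/2}\sigma)=\mathbf 1_{\{\phi(x_1-\tau\sigma,\,x')-\sigma>0\}} .
\]
For $t$ close to $2$ we have $\tau>1$. At $x=(\tau\phi(0),0)$ and $\sigma=\phi(0)$, the function $\phi(x_1-\tau\sigma,x')-\sigma$ vanishes, and its derivative in $\sigma$ is $\tau-1>0$. Hence, for an open set of $(t,x)$, the function $\chi$ jumps from $0$ to $1$ as $\sigma$ increases. But every $\chi_\lambda$ is non-increasing in $\sigma$, and therefore so is $\chi$. This is a contradiction.\qed

\end{document}
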